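\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title{A Short Proof for the $\{s,t\}$-Separating\\ Principal Partition Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erczi, Chandrasekaran, Kir\'aly, and Szabo proved that every submodular function has an $\{s,t\}$-separating principal partition sequence, and that one can be found in polynomial time. We give a short proof of their theorem. We show that the optimal $\{s,t\}$-separating partitions are closed under two explicit meet operations, one for each terminal. Counting the parts of the two meets then yields the next member of the sequence. The argument applies directly to every submodular function, with no perturbation, and the resulting algorithm is strongly polynomial. The only result used without proof is the tractability of submodular function minimization.

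\medskip
\noindent\textbf{Keywords:} Submodular functions, Principal partition sequence, Dilworth truncation
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ elements, and let $f\colon 2^V\to\R$ be \emph{submodular}, that is, $f(A)+f(B)\ge f(A\cap B)+f(A\cup B)$ whenever $A,B\subseteq V$. Suppose that a partition of $V$ pays $f(A)-\lambda$ for each of its parts $A$. Narayanan~\cite{Nar91} proved that the cheapest partitions form a lattice for each $\lambda$, and that they can be chosen to become finer as $\lambda$ grows. The resulting chain is the \emph{principal partition sequence} of $f$. It is closely tied to network strength~\cite{Cun85}, and it underlies algorithms for clustering~\cite{NKI10} and for submodular $k$-partition~\cite{NRP96,CW23}.

B\'erczi, Chandrasekaran, Kir\'aly, and Szabo~\cite{BCKS25} studied the same problem under the constraint that two terminals $s$ and $t$ lie in different parts. The cheapest partitions then need not form a chain. Their main theorem states that one additional type of step, in which a terminal's part expands into the other terminal's part, suffices to connect them. They applied this theory to $\{s,t\}$-separating $k$-partition and to hypergraph orientation. The purpose of this paper is to give a simpler proof of their main theorem.

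\subsection{\texorpdfstring{$\{s,t\}$}{\{s,t\}}-Separating Principal Partition Sequence}

Fix distinct \emph{terminals} $s,t\in V$. Parts of partitions are always nonempty. A partition of $V$ is \emph{$\{s,t\}$-separating}, or just \emph{separating}, if no part contains both terminals. For a set function $h$ and a family $\cP$ of sets, let $h(\cP)\coloneqq\sum_{A\in\cP}h(A)$. Put
\[
g_{\cP}(\lambda)\coloneqq f(\cP)-\lambda|\cP|,
\qquad
g^{s,t}(\lambda)\coloneqq\min\{g_{\cP}(\lambda)\colon \cP\text{ is separating}\}.
\]
A separating partition that attains this minimum is \emph{$\lambda$-optimal}. The next two definitions restate those of~\cite{BCKS25}.

\begin{defn}[Refinements]\label{def:ref}
Let $\cP$ and $\cQ$ be separating partitions.
\begin{enumerate}\itemsep0em
\item $\cQ$ is a \emph{refinement of $\cP$ up to one set} if it arises from $\cP$ by splitting one part into two or more parts.
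\item $\cQ$ is an \emph{$\{s,t\}$-refinement of $\cP$ up to two sets} if there are $X\in\cP\setminus\cQ$ and $Y\in\cQ\setminus\cP$ such that
\begin{enumerate}[label=(\alph*),ref=(\alph*)]\itemsep0em
\item\label{r:a} $X\cap Y\ne\emptyset$, and each of $X\setminus Y$ and $Y\setminus X$ contains exactly one terminal,
\item\label{r:b} every part of $\cQ$ other than $Y$ lies within a part of $\cP$,
\item\label{r:c} every part of $\cP$ other than $X$ lies within $Y$ or is disjoint from $Y$,
\item\label{r:d} $Y$ contains at most as many parts of $\cP$ as $X$ contains parts of $\cQ$, and
\item\label{r:e} every part of $\cP$ disjoint from $X\cup Y$ is a part of $\cQ$.
\end{enumerate}
\end{enumerate}
\end{defn}

\begin{defn}[$\{s,t\}$-separating principal partition sequence]\label{def:pps}
Separating partitions $\cP_1,\dots,\cP_\ell$ form an \emph{$\{s,t\}$-separating principal partition sequence} of $f$, with \emph{critical values} $\lambda_1,\dots,\lambda_{\ell-1}\in\R$, if the following hold, where $\lambda_0\coloneqq-\infty$ and $\lambda_\ell\coloneqq+\infty$.
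\begin{enumerate}[label=(SP\arabic*),leftmargin=*]\itemsep0em
\item\label{sp1} $\lambda_1\le\dots\le\lambda_{\ell-1}$.
\item\label{sp2} Each $\cP_j$ is $\lambda$-optimal for all real $\lambda$ with $\lambda_{j-1}\le\lambda\le\lambda_j$.
\item\label{sp3} $\cP_1$ minimizes $f(\cP)$ among the separating partitions $\cP$ with two parts, and $\cP_\ell$ is the partition into singletons.
\item\label{sp4} For each $j<\ell$, we have $|\cP_{j+1}|>|\cP_j|$, and $\cP_{j+1}$ is a refinement of $\cP_j$ up to one set or an $\{s,t\}$-refinement of $\cP_j$ up to two sets.
\end{enumerate}
\end{defn}

We prove the following. It is \cite[Theorem~1.8]{BCKS25}, with ``polynomial'' strengthened to ``strongly polynomial''.

\begin{thm}\label{thm:main}
Every submodular function $f\colon 2^V\to\R$ has an $\{s,t\}$-separating principal partition sequence. Such a sequence and its critical values can be computed from an evaluation oracle for $f$ in strongly polynomial time.
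\end{thm}

\subsection{Techniques and Earlier Work}

The only earlier proof that we know is the one in~\cite{BCKS25}. It perturbs $f$ to make it strictly submodular on intersecting pairs. It then uncrosses two optimal partitions, analyzes the resulting double cover of $V$, and deduces that optimal partitions of extreme cardinality have at most one intersecting pair of parts. The sequence is assembled from separate statements about the behavior at, between, and beyond the breakpoints of $g^{s,t}$. Finally, the perturbation is halved repeatedly until a verification procedure accepts the output. The bound on the number of halvings depends on the bit length of the values of $f$.

We replace these steps by a closure property. Given two optimal partitions, unite their two parts that contain a chosen terminal, and take the common refinement on the rest of $V$. The result is again optimal (Lemma~\ref{lem:meet}). The two choices of terminal give two partitions, which together have at least as many parts as the original two (Lemma~\ref{lem:count}). It follows that \emph{any} optimal partition can be advanced by one step as long as some optimal partition has more parts. Ties therefore need no special treatment, and the sequence is built by a single sweep over $\lambda$.

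The two meets and their use are what this paper adds. They are modeled on Narayanan's lattice~\cite{Nar91}, whose meet is the common refinement. The other ingredients are known, and we include their short proofs. Lemma~\ref{lem:greedy} is the classical greedy construction for the Dilworth truncation; see~\cite{Edm70,FT88} and~\cite[Chapter~48]{Sch03}. The exchange in Lemma~\ref{lem:swap} is standard and is also used in~\cite{BCKS25}. The subroutine in Lemma~\ref{lem:opt} is that of~\cite[Theorem~2.15]{BCKS25}, and, as in that paper, critical values are located by the Newton--Dinkelbach method~\cite{Din67,Cun85}.

We quote one result, which is needed only for the running time.

\begin{thm}[Iwata, Fleischer, Fujishige~\cite{IFF01}; Schrijver~\cite{Sch00}]\label{thm:sfm}
Let $L\subseteq H\subseteq V$, and let $h$ be a submodular function on $\{U\colon L\subseteq U\subseteq H\}$ given by an evaluation oracle. A minimizer of $h$ can be found in strongly polynomial time.
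\end{thm}

\section{\texorpdfstring{$\{s,t\}$}{\{s,t\}}-Separating Principal Partition Sequence}

Section~\ref{sec:ref} shows how to take one step of the sequence. Section~\ref{sec:exist} derives existence, and Section~\ref{sec:algo} gives the algorithm.

\subsection{Refinement Property}\label{sec:ref}

The following statement is the core of the proof.

\begin{thm}\label{thm:step}
Let $\cP$ and $\cQ$ be $\lambda$-optimal with $|\cQ|>|\cP|$. Then some $\lambda$-optimal partition with more parts than $\cP$ is a refinement of $\cP$ up to one set or an $\{s,t\}$-refinement of $\cP$ up to two sets. It can be constructed from $\cP$ and $\cQ$ in polynomial time without evaluating $f$.
\end{thm}

Fix $\lambda$ and put $c(A)\coloneqq f(A)-\lambda$. Then $c$ is submodular and $c(\cP)=g_{\cP}(\lambda)$. For $x\in\R^V$, write $x(A)\coloneqq\sum_{v\in A}x(v)$, and call a nonempty set $A$ \emph{tight} if $x(A)=c(A)$.

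\begin{lem}\label{lem:greedy}
Let $\emptyset\ne U_1\subseteq U_2\subseteq V$. There is a vector $x\in\R^V$ such that
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item\label{g:1} $x(A)\le c(A)$ for all nonempty $A\subseteq V$,
\item\label{g:2} two tight sets with a common element have a tight intersection and a tight union, and
\item\label{g:3} each of $U_1$ and $U_2$ has a partition into tight sets.
\end{enumerate}
The vector and the two partitions can be found in strongly polynomial time.
\end{lem}

\begin{proof}
Order $V$ as $v_1,\dots,v_n$ so that $U_1$ and $U_2$ are initial segments. For $i=1,\dots,n$, use Theorem~\ref{thm:sfm} to compute
\[
x(v_i)\coloneqq\min\bigl\{c(A)-x(A-v_i)\colon v_i\in A\subseteq\{v_1,\dots,v_i\}\bigr\}
\]
and a minimizer $A_i$. Then $A_i$ is tight, and \ref{g:1} follows by considering the last element of $A$. If $A$ and $B$ are tight and $A\cap B\neq\emptyset$, then
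\[
x(A)+x(B)=c(A)+c(B)\ge c(A\cap B)+c(A\cup B)\ge x(A\cap B)+x(A\cup B)=x(A)+x(B),
\]
which gives \ref{g:2}. Each initial segment $\{v_1,\dots,v_k\}$ is the union of the tight sets $A_1,\dots,A_k$. Merging overlapping sets until none remain gives \ref{g:3}.
\end{proof}

For a separating partition $\cP$ and a terminal $r$, let $P_r$ denote the part of $\cP$ containing $r$, and similarly for other letters. Define the \emph{$r$-meet} of two separating partitions by
\[
\cP\wedge_r\cQ\coloneqq\{P_r\cup Q_r\}\cup\{A\cap B\colon A\in\cP,\ B\in\cQ,\ A\cap B\ne\emptyset,\ r\notin A\cup B\}.
\]
This is a partition of $V$. It is separating, because the other terminal is not in $P_r\cup Q_r$.

\begin{lem}\label{lem:meet}
If $\cP$ and $\cQ$ are $\lambda$-optimal, then so are $\cP\wedge_s\cQ$ and $\cP\wedge_t\cQ$.
\end{lem}

\begin{proof}
By symmetry, it suffices to treat the $t$-meet. Let $U\coloneqq V\setminus P_t$ and $W\coloneqq V\setminus Q_t$; both contain $s$. Take $x$ from Lemma~\ref{lem:greedy} applied to $U\cap W\subseteq U\cup W$. Then
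\begin{align*}
2g^{s,t}(\lambda)=c(\cP)+c(\cQ)
&\ge x(U)+c(P_t)+x(W)+c(Q_t)\\
&\ge \bigl[x(U\cap W)+c(P_t\cup Q_t)\bigr]+\bigl[x(U\cup W)+c(P_t\cap Q_t)\bigr].
\end{align*}
The first inequality applies \ref{g:1} to the parts of $\cP$ and $\cQ$ that avoid $t$, and the second is submodularity. By \ref{g:3}, each bracket is the $c$-value of a separating partition, and so is at least $g^{s,t}(\lambda)$. Hence both inequalities are equalities, and both brackets equal $g^{s,t}(\lambda)$.

Equality in the first inequality means that all parts of $\cP$ and $\cQ$ that avoid $t$ are tight. By \ref{g:2}, so are their nonempty pairwise intersections. These intersections partition $U\cap W$, and therefore
\[
c(\cP\wedge_t\cQ)=x(U\cap W)+c(P_t\cup Q_t)=g^{s,t}(\lambda).\qedhere
\]
\end{proof}

Call a part \emph{free} if it contains no terminal. The remaining two lemmas do not use submodularity.

\begin{lem}\label{lem:count}
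Any two separating partitions satisfy $|\cP\wedge_s\cQ|+|\cP\wedge_t\cQ|\ge|\cP|+|\cQ|$.
\end{lem}

\begin{proof}
A \emph{cell} is a nonempty set $A\cap B$ with $A\in\cP$ and $B\in\cQ$. Let each free part of $\cP$, and each free part of $\cQ$, place a token on one cell inside it. This places $|\cP|+|\cQ|-4$ tokens, at most two on each cell. If $A\cap B$ has two tokens, then $A\cup B$ contains no terminal, so $A\cap B$ is a free part of both meets. If it has one token, then $A\cup B$ contains at most one terminal, so $A\cap B$ is a free part of at least one meet. Thus the meets have at least $|\cP|+|\cQ|-4$ free parts in total, and each of them has two parts that are not free.
\end{proof}

\begin{lem}\label{lem:swap}
Let $\cP$ and $\cQ$ be $\lambda$-optimal, and suppose that $A\in\cP$ is the union of two or more parts of $\cQ$. Then replacing $A$ by these parts gives a $\lambda$-optimal refinement of $\cP$ up to one set.
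\end{lem}

\begin{proof}
Make the opposite replacement in $\cQ$. The two new partitions use only parts of $\cP$ and $\cQ$, so they are separating. Their $c$-values sum to $c(\cP)+c(\cQ)=2g^{s,t}(\lambda)$, so both are $\lambda$-optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
By Lemma~\ref{lem:count}, one of the two meets of $\cP$ and $\cQ$ has more parts than $\cP$. By symmetry, assume that it is $\cR\coloneqq\cP\wedge_t\cQ$. This partition is $\lambda$-optimal by Lemma~\ref{lem:meet}. Put $X\coloneqq P_s$ and $Y\coloneqq R_t$. The definition of the $t$-meet shows that
\begin{equation}\label{eq:fine}
P_t\subseteq Y,\quad\text{and every part of $\cR$ other than $Y$ lies within a part of $\cP$.}
\end{equation}
In particular, $R_s\subseteq X$.

\medskip
\noindent\textbf{Case 1.} Some free part $A$ of $\cP$ meets two or more parts of $\cR$.

Since $A$ is disjoint from $P_s\cup R_s=X$, every nonempty set $A\cap B$ with $B\in\cR$ is a part of $\cP\wedge_s\cR$. The latter partition is $\lambda$-optimal by Lemma~\ref{lem:meet}. Applying Lemma~\ref{lem:swap} to $\cP$ and $\cP\wedge_s\cR$ finishes this case.

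\medskip
\noindent\textbf{Case 2.} Every free part of $\cP$ lies within a single part of $\cR$.

By \eqref{eq:fine}, each part of $\cP$ other than $X$ then either lies within $Y$ or is itself a part of $\cR$ disjoint from $Y$. So $\cR$ arises from $\cP$ by removing $X$ and the $a\ge1$ parts within $Y$, and adding $Y$ and some number $b$ of parts that partition $X\setminus Y$. From $|\cR|>|\cP|$ we get $b>a\ge 1$.

If $X\cap Y=\emptyset$, then $X$ is the union of $b\ge2$ parts of $\cR$, and Lemma~\ref{lem:swap} applies to $\cP$ and $\cR$. Otherwise, $\cR$ is an $\{s,t\}$-refinement of $\cP$ up to two sets. Indeed, $s\in X\setminus Y$ and $t\in Y\setminus X$, which gives condition~\ref{r:a} of Definition~\ref{def:ref}. As $X$ and $Y$ are distinct and overlap, $X\notin\cR$ and $Y\notin\cP$. Condition~\ref{r:b} is in \eqref{eq:fine}, conditions~\ref{r:c} and~\ref{r:e} are the first sentence of this case, and condition~\ref{r:d} is $a\le b$.

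\medskip
The construction only forms meets and compares parts, so it takes polynomial time and does not evaluate $f$.
\end{proof}

\subsection{Existence}\label{sec:exist}

For partitions with $|\cQ|>|\cP|$, let
\[
\rho(\cP,\cQ)\coloneqq\frac{f(\cQ)-f(\cP)}{|\cQ|-|\cP|}.
\]
Then $g_{\cP}(\lambda)-g_{\cQ}(\lambda)$ has the same sign as $\lambda-\rho(\cP,\cQ)$.

\begin{proof}[Proof of existence in Theorem~\ref{thm:main}]
Choose $\cP_1$ as in \ref{sp3}. Suppose that $\cP_j$ has been constructed and, if $j>1$, that it is $\lambda_{j-1}$-optimal. Then
\begin{equation}\label{eq:fewer}
g_{\cP_j}(\lambda)\le g_{\cQ}(\lambda)\quad\text{for all real $\lambda\ge\lambda_{j-1}$ and all separating $\cQ$ with $|\cQ|\le|\cP_j|$.}
\end{equation}
For $j=1$ this is the choice of $\cP_1$. For $j>1$ it holds at $\lambda_{j-1}$, and $g_{\cP_j}-g_{\cQ}$ is nonincreasing.

If $|\cP_j|=n$, stop with $\ell\coloneqq j$. By \eqref{eq:fewer}, $\cP_\ell$ is $\lambda$-optimal for all $\lambda\ge\lambda_{\ell-1}$. Otherwise, set
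\begin{equation}\label{eq:next}
\lambda_j\coloneqq\min\{\rho(\cP_j,\cQ)\colon \cQ\text{ is separating and }|\cQ|>|\cP_j|\},
\end{equation}
and let $\cQ_j$ attain the minimum. If $j>1$, the $\lambda_{j-1}$-optimality of $\cP_j$ gives $\lambda_{j-1}\le\lambda_j$. By \eqref{eq:fewer} and \eqref{eq:next}, $\cP_j$ is $\lambda$-optimal whenever $\lambda_{j-1}\le\lambda\le\lambda_j$. Since $\cQ_j$ ties with $\cP_j$ at $\lambda_j$, it is $\lambda_j$-optimal as well. Theorem~\ref{thm:step}, applied to $\cP_j$ and $\cQ_j$, gives a $\lambda_j$-optimal partition $\cP_{j+1}$ as required in \ref{sp4}. The number of parts grows in every step, so the construction stops with $\ell<n$, and \ref{sp1}--\ref{sp4} hold.
\end{proof}

\subsection{Algorithm}\label{sec:algo}

To carry out this construction, we need to solve \eqref{eq:next}. We first treat a fixed value of $\lambda$.

\begin{lem}\label{lem:opt}
Given $\lambda$, a $\lambda$-optimal partition can be found in strongly polynomial time.
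\end{lem}

\begin{proof}
For nonempty $U\subseteq V$, let $\hat c(U)$ be the least $c$-value of a partition of $U$. Any vector $x$ from Lemma~\ref{lem:greedy} satisfies $x(U)\le\hat c(U)$, and a partition of $U$ into tight sets has $c$-value $x(U)$. Hence the lemma with $U_1=U_2=U$ computes $\hat c(U)$ and a partition attaining it. If $U\cap W\ne\emptyset$, the lemma with $U_1=U\cap W$ and $U_2=U\cup W$ gives
\[
\hat c(U)+\hat c(W)\ge x(U\cap W)+x(U\cup W)=\hat c(U\cap W)+\hat c(U\cup W).
\]
A separating partition consists of a partition of some set $U$ with $s\in U\subseteq V-t$, together with the part $V\setminus U$. Thus it suffices to minimize the submodular function $\hat c(U)+c(V\setminus U)$ over these sets $U$, and Theorem~\ref{thm:sfm} applies.
\end{proof}

\begin{proof}[Proof of the algorithmic part of Theorem~\ref{thm:main}]
We find $\cP_1$ by minimizing $f(U)+f(V\setminus U)$ subject to $s\in U\subseteq V-t$. By Theorem~\ref{thm:step}, it remains to compute $\lambda_j$ and $\cQ_j$ from $\cP\coloneqq\cP_j$.

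We maintain a partition $\cQ$ that has more parts than $\cP$ and is $\nu$-optimal for some $\nu$. Initially, $\cQ$ is the partition into singletons, which is $\nu$-optimal for all large $\nu$. In each round, put $\mu\coloneqq\rho(\cP,\cQ)$ and find a $\mu$-optimal partition $\cQ'$ by Lemma~\ref{lem:opt}. Note that $\lambda_j\le\mu\le\nu$, by \eqref{eq:next} and by $g_{\cQ}(\nu)\le g_{\cP}(\nu)$.

If $g_{\cQ'}(\mu)=g_{\cP}(\mu)$, then $\cP$ is $\mu$-optimal, so $\mu\le\lambda_j$. We stop with $\lambda_j=\mu$ and $\cQ_j\coloneqq\cQ$. Otherwise, $g_{\cQ'}(\mu)<g_{\cP}(\mu)=g_{\cQ}(\mu)$, and \eqref{eq:fewer} gives $|\cQ'|>|\cP|$. Moreover, $g_{\cQ'}-g_{\cQ}$ is negative at $\mu$ and nonnegative at $\nu\ge\mu$, so its slope $|\cQ|-|\cQ'|$ is positive. We replace $\cQ$ by $\cQ'$ and repeat. Since $|\cQ|$ decreases, there are fewer than $n$ rounds.

The whole sequence therefore takes $O(n^2)$ calls to Lemma~\ref{lem:opt}. For rational $f$, all numbers have polynomial size. Indeed, each $\mu$ is a signed sum of at most $2n$ values of $f$ divided by a positive integer less than $n$. In Lemma~\ref{lem:greedy}, each prefix sum $x(\{v_1,\dots,v_k\})$ is a sum of at most $n$ values of $c$.
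\end{proof}

\section{Conclusion}

We derived the $\{s,t\}$-separating principal partition sequence from the closure of the optimal partitions under two meets. The submodular inequality for $f$ was applied only to sets with a common element, so Theorem~\ref{thm:main} also holds when $f$ is submodular only on such pairs. Lemma~\ref{lem:opt} nests one submodular minimization inside another, and it would be interesting to know whether this can be avoided.

\begin{thebibliography}{99}\itemsep0em

\bibitem{BCKS25}
K.~B\'erczi, K.~Chandrasekaran, T.~Kir\'aly, and D.~P. Szabo.
$\{s,t\}$-separating principal partition sequence of submodular functions.
arXiv:2510.25664, 2025.

\bibitem{CW23}
K.~Chandrasekaran and W.~Wang.
Approximating submodular $k$-partition via principal partition sequence.
In \emph{APPROX/RANDOM 2023}, volume 275 of \emph{LIPIcs}, pages 3:1--3:16, 2023.

\bibitem{Cun85}
W.~H. Cunningham.
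Optimal attack and reinforcement of a network.
\emph{Journal of the ACM}, 32(3):549--561, 1985.

\bibitem{Din67}
W.~Dinkelbach.
On nonlinear fractional programming.
\emph{Management Science}, 13(7):492--498, 1967.

\bibitem{Edm70}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem{FT88}
A.~Frank and \'E.~Tardos.
Generalized polymatroids and submodular flows.
\emph{Mathematical Programming}, 42:489--563, 1988.

\bibitem{IFF01}
S.~Iwata, L.~Fleischer, and S.~Fujishige.
A combinatorial strongly polynomial algorithm for minimizing submodular functions.
\emph{Journal of the ACM}, 48(4):761--777, 2001.

\bibitem{NKI10}
K.~Nagano, Y.~Kawahara, and S.~Iwata.
Minimum average cost clustering.
In \emph{Advances in Neural Information Processing Systems 23}, 2010.

\bibitem{Nar91}
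H.~Narayanan.
The principal lattice of partitions of a submodular function.
\emph{Linear Algebra and its Applications}, 144:179--216, 1991.

\bibitem{NRP96}
H.~Narayanan, S.~Roy, and S.~Patkar.
Approximation algorithms for min-$k$-overlap problems using the principal lattice of partitions approach.
\emph{Journal of Algorithms}, 21(2):306--330, 1996.

\bibitem{Sch00}
A.~Schrijver.
A combinatorial algorithm minimizing submodular functions in strongly polynomial time.
\emph{Journal of Combinatorial Theory, Series B}, 80(2):346--355, 2000.

\bibitem{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\end{thebibliography}

\end{document}
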